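\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\ddc}{dd^c}

\title[Green currents: a short proof and a correction]
{Green currents of quasi-algebraically stable maps: a short proof and a
correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of V.-A. Nguy\^en's theorem on the existence
and the functional equation of the Green current $T$ of a quasi-algebraically
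stable self-map of $\P^k$ with $\lambda_1>1$. His assumption that $\lambda_1$
is a simple root of the characteristic polynomial is not needed. His theorem
also asserts that $T$ is supported in the Julia set. A monomial map of $\P^4$
shows that this assertion is false. We prove a corrected version, which retains
the conclusion that the Julia set is non empty.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $f$ is a dominant meromorphic self-map of $\P^k$, $k\geq 2$. A
\emph{lifting} of $f$ is a polynomial self-map of $\C^{k+1}$ inducing $f$, whose
components are homogeneous of one degree and have no common factor. This degree
is the \emph{algebraic degree} of $f$. We write $d_n$ for the algebraic degree
of the iterate $f^n$, and set
\[
d:=d_1,\qquad \lambda:=\lambda_1(f)=\lim_{n\to\infty}d_n^{1/n}.
\]
The \emph{Fatou set} consists of the points near which the iterates are
holomorphic and form a normal family. Its complement is the \emph{Julia set}.

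\begin{defi}
The map $f$ is {\rm algebraically stable (AS)} if $d_n=d^n$ for all $n$.
\end{defi}

Let $\omega$ be the Fubini--Study form of mass $1$. If $f$ is AS and $d>1$,
Sibony \cite{si} showed that the currents
\[
T_n:=d_n^{-1}(f^n)^*\omega
\]
converge to an invariant current supported in the Julia set. Without stability,
Green currents have been constructed in special situations. See Diller--Favre
\cite{df} for birational surface maps, Favre--Jonsson \cite{fj} for polynomial
maps of $\C^2$, and Diller--Roeder \cite{dr} for toric surface maps. In
arbitrary dimension, Nguy\^en \cite{ng1,ng2} singled out the following class.
We use the definition of \cite{ng2}, where our $m$ is called $n_0$.

\begin{defi}\label{def_QAS}
The map $f$ is {\rm quasi-algebraically stable (QAS)} if there are an integer
$m\geq1$, a homogeneous polynomial $H$ and liftings $F_n$ of $f^n$, with
$F_0=\Id$ and $F:=F_1$, such that
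\begin{equation}\label{eq_QAS}
F\circ F_n=
\begin{cases}
F_{n+1}, & 0\leq n<m,\\
(H\circ F_{n-m})\cdot F_{n+1}, & n\geq m.
\end{cases}
\end{equation}
With $h:=\deg H$, its {\rm characteristic polynomial} is $t^{m+1}-dt^m+h$.
\end{defi}

The Main Theorem of \cite{ng2} assumes that $\lambda>1$ is a simple root of this
polynomial, and makes three assertions.
\begin{itemize}
\item[(i)] The regularized upper limit of $d_n^{-1}\log\|F_n\|$ is
plurisubharmonic, and so defines a current $T$ on $\P^k$.
\item[(ii)] $f^*T=\lambda T+\frac{d-\lambda}{h}[H=0]$.
\item[(iii)] The Julia set contains the support of $T$, and so is non empty.
\end{itemize}
The proof of (i) given there rests on an analysis of the characteristic roots,
an auxiliary invariant current, a formula for its potential along orbits, a
lemma on linear recurrences in $L^1$, and an integral estimate of Guedj
\cite[Proposition 1.3]{gu}. We know of no other proof in the literature.

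We prove (i) and (ii) with none of these tools, and without assuming that the
root is simple. The idea is to follow a single number, the maximum of
$\log\|F_n\|$ on a fixed ball. By the maximum principle it changes by
$O(d_n)$ at the $n$-th step. The degrees grow at least geometrically, so the
total change after $n$ steps is again $O(d_n)$.

We do not prove (iii) as stated, because \emph{the inclusion in {\rm (iii)} is
false}: see Proposition \ref{prop_counter}. The argument in \cite{ng2} shows
that limits of subsequences of $d_n^{-1}\log\|F_n\|$ are pluriharmonic over the
Fatou set. However, the potential of $T$ is the upper envelope of these limits,
and it need not be pluriharmonic. We show instead that the Julia set always
carries a current of mass $1$ solving the equation in (ii). We also show that
(iii) holds when $(T_n)$ converges, and that it can fail only in Fatou
components where every orbit accumulates on the indeterminacy set.

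Several ingredients come from earlier work. Lemma \ref{lem_shift} with its
proof, the passage to the upper limit in (ii), and the equation for the
Ces\`aro means are taken from \cite{ng2}, and are reproved here. The limit
$d_{n+1}/d_n\to\lambda$ is obtained by another method in \cite{ng1}. Lemma
\ref{lem_BW} is the classical Bernstein--Walsh inequality for balls, and our
summation of one-step errors is in the spirit of Guedj's estimate. Ces\`aro
means and the vanishing of limit currents on the Fatou set are standard in the
AS theory \cite{si}. For AS maps, Maegawa \cite{ma} distinguishes Fatou
components by whether orbits approach the indeterminacy set. Oscillations like
those in our counterexample are known for canonical heights \cite{sil}.

Section 2 fixes the notation and states the results. The Main Theorem is proved
in Section 3, and the counterexample is given in Section 4.

\section{Statement of the main result}

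\subsection{Currents and plurisubharmonic functions}

Let $\pi:\C^{k+1}\setminus\{0\}\to\P^k$ be the projection and $\I(f)$ the
indeterminacy set of $f$, which is the image under $\pi$ of $\{F=0\}$.
Plurisubharmonic (psh) functions are by convention not identically $-\infty$.
A star denotes upper semicontinuous regularization.

We use the usual description of positive closed $(1,1)$-currents on $\P^k$
\cite{si}. A psh function $w$ on $\C^{k+1}$ with $w(tz)=w(z)+c\log|t|$ for
$t\in\C^*$ defines such a current $\cL(w)$, of mass $c$, by
$\pi^*\cL(w)=\ddc w$. We call $w$ a \emph{potential} of this current. It is
unique up to an additive constant. One has
\[
\cL(\log\|\cdot\|)=\omega,\qquad \cL(\log|H|)=[H=0],\qquad
f^*\cL(w)=\cL(w\circ F).
\]

We also need four textbook facts \cite{ho,kl}. In the first three, $(v_n)$ is a
sequence of psh functions on $\C^{k+1}$ which is locally uniformly bounded from
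above.
\begin{itemize}
\item[(P1)] Either $v_n\to-\infty$ locally uniformly, or a subsequence converges
in $\Lloc$ to a psh function.
\item[(P2)] If $v_n$ converges in $\Lloc$ to a psh function $w$, then
$\limsup v_n\leq w$ everywhere.
\item[(P3)] $(\limsup v_n)^*$ is psh or identically $-\infty$.
\item[(P4)] An inequality between two psh functions which holds almost
everywhere holds everywhere.
\end{itemize}

\subsection{The results}

For a QAS map $f$, put
\[
u_n:=\frac{\log\|F_n\|}{d_n},\qquad v:=\limsup_{n\to\infty}u_n,\qquad u:=v^*,
\qquad \sigma_N:=\frac1N\sum_{n=0}^{N-1}T_n .
\]
Thus $u_n$ is a potential of $T_n$.

\begin{mainthm}
Let $f$ be a QAS self-map of $\P^k$ with $\lambda>1$.
\begin{itemize}
\item[(i)] The function $u$ is psh on $\C^{k+1}$, and is a potential of a
current $T$ of mass $1$.
\item[(ii)] We have $h\lambda^{-m}=d-\lambda$ and
\begin{equation}\label{eq_functional}
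f^*T=\lambda T+\lambda^{-m}[H=0].
\end{equation}
\item[(iii)]
\begin{itemize}
\item[(a)] Every cluster value of $(\sigma_N)$ has mass $1$, satisfies
\eqref{eq_functional}, and is supported in the Julia set. In particular, the
Julia set is non empty.
\item[(b)] If $(T_n)$ converges, then its limit is $T$, and $T$ is supported in
the Julia set.
\item[(c)] In all cases, $T$ vanishes on every Fatou component containing a
point whose orbit has no cluster point in $\I(f)$.
\end{itemize}
\end{itemize}
\end{mainthm}

The extra conditions in (b) and (c) cannot be omitted.

\begin{prop}\label{prop_counter}
The self-map of $\P^4$ given on $\C^4$ by
\[
f(z_1,z_2,z_3,z_4)=(z_1^6,\ z_1^6z_2^3,\ z_4^9,\ z_3^4)
\]
is QAS, and $\lambda=6$ is a simple root of its characteristic polynomial
$(t-6)(t-3)$. The point $(0,0,8,4)$ lies both in the Fatou set and in the
support of $T$.
\end{prop}

\section{Proof}

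Set $d_n:=0$ for $n<0$. Comparing degrees in \eqref{eq_QAS} gives
\begin{equation}\label{eq_degrees}
d_{n+1}=d\,d_n-h\,d_{n-m},\qquad n\geq0.
\end{equation}
For $n\geq 0$, write $r_n:=d_{n+1}/d_n$ and $s_n:=d_{n-m}/d_n$, so that
$r_n=d-hs_n$.

\begin{lem}\label{lem_degree}
The sequence $(r_n)$ is non-increasing and tends to $\lambda$. Hence, for each
$j\geq0$, the ratio $d_{n-j}/d_n$ is at most $\lambda^{-j}$ and tends to
$\lambda^{-j}$. In particular, $h\lambda^{-m}=d-\lambda$.
\end{lem}

\begin{proof}
Suppose that $r_0\geq\dots\geq r_n$. If $n<m$, then $s_n=0\leq s_{n+1}$. If
$n\geq m$, then $s_{n+1}/s_n=r_{n-m}/r_n\geq1$. In both cases
$r_{n+1}\leq r_n$. So $(r_n)$ is non-increasing, and its limit is that of its
geometric means $d_n^{1/n}$. The other statements follow.
\end{proof}

\begin{lem}\label{lem_shift}
For all $n\geq0$, we have $F_n\circ F=H^{d_{n-m}}\cdot F_{n+1}$.
\end{lem}

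\begin{proof}
For $n\leq m$ this is \eqref{eq_QAS}, since $F_n=F^n$ commutes with $F$. For
$n>m$, induction and homogeneity give
\[
F_n\circ F=\frac{F(F_{n-1}\circ F)}{H(F_{n-m-1}\circ F)}
=H^{d\,d_{n-m-1}-h\,d_{n-2m-1}}\cdot\frac{F\circ F_n}{H\circ F_{n-m}} .
\]
The last fraction is $F_{n+1}$, and the exponent is $d_{n-m}$ by
\eqref{eq_degrees}.
\end{proof}

For a compact set $K$, write $\|G\|_K:=\max_K\|G\|$.

\begin{lem}\label{lem_BW}
Let $K,L\subset\C^{k+1}$ be compact sets, where $K$ has non empty interior.
There is a constant $C\geq 1$ such that $\|G\|_L\leq C^D\|G\|_K$ for every $D$
and every polynomial map $G$ of degree at most $D$.
\end{lem}

\begin{proof}
Choose $a$, $\rho>0$ and $C\geq1$ with $\overline B(a,\rho)\subset K$ and
$L\subset\overline B(a,C\rho)$. For $z\in L$, the map
$g(t):=t^DG\big(a+(z-a)/t\big)$ is polynomial in $t$, and its norm is at most
$C^D\|G\|_K$ on the circle $|t|=C$. By the maximum principle, the same bound
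holds for $g(1)=G(z)$.
\end{proof}

\noindent{\bf Proof of Part (i).}
Since $f$ is dominant, the Jacobian determinant $\Jac F$ is not identically
zero. Hence the open set $X:=\{H\cdot\Jac F\neq0\}$ has full measure in
$\C^{k+1}$. Fix a closed ball $K\subset X$. Then $\log|H|$ is bounded on $K$,
and $F(K)$ is compact with non empty interior. Apply first Lemma
\ref{lem_shift}, and then Lemma \ref{lem_BW} to $K$ and $F(K)$ in both orders.
With constants independent of $n$, we get
\[
\log\|F_{n+1}\|_K=\log\|F_n\|_{F(K)}+O(d_n)=\log\|F_n\|_K+O(d_n).
\]
By Lemma \ref{lem_degree}, $d_0+\dots+d_{n-1}\leq d_n/(\lambda-1)$. Summing over
$n$, we obtain $\log\|F_n\|_K=O(d_n)$, that is,
\begin{equation}\label{eq_key}
\max_K u_n=O(1).
\end{equation}

By \eqref{eq_key} and Lemma \ref{lem_BW}, the sequence $(u_n)$ is locally
uniformly bounded from above. By \eqref{eq_key} and (P1), it is relatively
compact in $\Lloc$. Let $\W$ be the non empty set of its psh cluster values.
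Each $w\in\W$ is the almost everywhere limit of a subsequence, so
\begin{equation}\label{eq_below}
w\leq v\leq u\qquad\text{almost everywhere.}
\end{equation}
Thus $u\not\equiv-\infty$, and $u$ is psh by (P3). The relation
$u_n(tz)=u_n(z)+\log|t|$ passes to $v$ and to $u$, so $T:=\cL(u)$ has mass $1$.
\qed

\medskip

\noindent{\bf Proof of Part (ii).}
Lemma \ref{lem_shift} gives
\begin{equation}\label{eq_step}
u_n\circ F=r_nu_{n+1}+s_n\log|H|\qquad\text{on }X.
\end{equation}
Since $r_n\to\lambda$ and $s_n\to\lambda^{-m}$, taking upper limits yields
$v\circ F=\lambda v+\lambda^{-m}\log|H|$ on $X$. On this set $F$ is a local
homeomorphism and $\log|H|$ is continuous. We may therefore regularize, and get
\[
u\circ F=\lambda u+\lambda^{-m}\log|H|
\]
on $X$, hence everywhere by (P4). Applying $\cL$ gives \eqref{eq_functional}.
The identity $h\lambda^{-m}=d-\lambda$ is in Lemma \ref{lem_degree}. \qed

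\medskip

\noindent{\bf Proof of Part (iii).}
By normality and Cauchy's estimates, the forms $(f^n)^*\omega$ are locally
uniformly bounded on the Fatou set. As $d_n\to\infty$,
\begin{equation}\label{eq_Fatou}
T_n\longrightarrow0\qquad\text{on the Fatou set.}
\end{equation}

(a) The potentials $w_N:=\frac1N\sum_{n<N}u_n$ of $\sigma_N$ are bounded in
$\Lloc$ and locally uniformly bounded from above. By (P1), $(\sigma_N)$ has
cluster values, and each of them has the form $\cL(w)$ with
$w=\lim w_{N_j}$ in $\Lloc$. Such a current has mass $1$, and it vanishes on the
Fatou set by \eqref{eq_Fatou}. Averaging \eqref{eq_step}, we find
\begin{multline*}
w_N\circ F-\lambda w_N-\lambda^{-m}\log|H|\\
=\frac{\lambda}{N}(u_N-u_0)
+\frac1N\sum_{n<N}\Big((r_n-\lambda)u_{n+1}+(s_n-\lambda^{-m})\log|H|\Big).
\end{multline*}
The right side tends to $0$ in $\Lloc$. Since $F$ is locally biholomorphic on
$X$, we also have $w_{N_j}\circ F\to w\circ F$ in $\Lloc(X)$. So
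$w\circ F=\lambda w+\lambda^{-m}\log|H|$ almost everywhere, and $\cL(w)$
satisfies \eqref{eq_functional}.

\smallskip

For (b) and (c) we use the formula
\begin{equation}\label{eq_envelope}
u=\Big(\sup_{w\in\W}w\Big)^*.
\end{equation}
Indeed, $w\leq u$ for all $w\in\W$, by \eqref{eq_below} and (P4). Conversely,
given $z$, choose a subsequence such that $u_{n_j}(z)\to v(z)$ and $u_{n_j}$
converges in $\Lloc$ to some $w\in\W$. Then $v(z)\leq w(z)$ by (P2). This proves
\eqref{eq_envelope}.

\smallskip

(b) If $T_n\to S$, then the elements of $\W$ are potentials of $S$, so they
differ from one another by constants. By \eqref{eq_envelope}, $u$ is also a
potential of $S$. Thus $T=S$, and \eqref{eq_Fatou} applies.

\smallskip

(c) Let $\Omega$ be a component as in the statement. By equicontinuity there are
a non empty open set $V\subset\Omega$ and an integer $N$ such that the sets
$f^n(V)$, $n\geq N$, all avoid a fixed neighborhood of $\I(f)$. We claim that
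$u_n(z)$ converges for each $z\in\pi^{-1}(V)$.

All the vectors $F_n(z)$ are non zero. Put $a_n:=\log\|F_n(z)\|$ and
$\zeta_n:=F_n(z)/\|F_n(z)\|$, and let $a_n:=0$ for $n<0$. For $n\geq N$, the
norms $\|F(\zeta_n)\|$ are bounded away from $0$. Since $F(\zeta_n)$ is a
multiple of $\zeta_{n+1}$, the same is true of $\|F^{m+1}(\zeta_n)\|$. It is
then true of $|H(\zeta_n)|$ as well, because $F^{m+1}=H\cdot F_{m+1}$. Therefore
the sequence
\[
e_n:=a_{n+1}-d\,a_n+h\,a_{n-m},\qquad n\geq 0,
\]
is bounded: by \eqref{eq_QAS}, it equals
$\log\|F(\zeta_n)\|-\log|H(\zeta_{n-m})|$ for $n\geq N+m$. By
\eqref{eq_degrees}, the solution of this recurrence is
$a_n=d_na_0+\sum_{j<n}d_{n-1-j}e_j$. Lemma \ref{lem_degree} and dominated
convergence now give
\[
u_n(z)=a_0+\sum_{j<n}\frac{d_{n-1-j}}{d_n}\,e_j\ \longrightarrow\
a_0+\sum_{j\geq0}\lambda^{-j-1}e_j ,
\]
which proves the claim.

It follows that any two elements of $\W$ agree almost everywhere on
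$\pi^{-1}(V)$. By \eqref{eq_Fatou} they are pluriharmonic on the connected set
$\pi^{-1}(\Omega)$, so they agree on all of it. By \eqref{eq_envelope}, $u$
coincides with them there. Hence $T=0$ on $\Omega$. \qed

\section{Examples}

\subsection{Polynomial QAS maps}\label{sub_poly}

Let $f$ be a dominant polynomial self-map of $\C^k=\{z_0=1\}\subset\P^k$. Suppose
that its degrees satisfy \eqref{eq_degrees} for some $m,h\geq1$. Then $f$ is QAS
with $H=z_0^h$. To see this, take the liftings
\[
F_n(z_0,z):=z_0^{d_n}\big(1,f^n(z/z_0)\big),
\]
for which $F\circ F_n=z_0^{d\,d_n-d_{n+1}}F_{n+1}$. The factor in front is $1$
for $n<m$. For $n\geq m$ it is $z_0^{h\,d_{n-m}}=H\circ F_{n-m}$.

For instance, $(z_1,z_2)\mapsto(z_1^2,z_1^2z_2^2)$ has degrees $d_n=(n+1)2^n$.
It is QAS with characteristic polynomial $(t-2)^2$, so it is covered by our Main
Theorem but not by that of \cite{ng2}.

\subsection{Proof of Proposition \ref{prop_counter}}

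The map is dominant, since its matrix of exponents is invertible. By induction,
the first two components of $f^n$ are
\[
z_1^{6^n}\qquad\text{and}\qquad z_1^{2(6^n-3^n)}z_2^{3^n},
\]
and the last two are
\[
\big(z_3^{6^n},\ z_4^{6^n}\big)\quad\text{for even }n,\qquad
\big(z_4^{\frac32\cdot 6^n},\ z_3^{\frac23\cdot 6^n}\big)\quad\text{for odd }n.
\]
The second component has the largest degree, so $d_n=2\cdot6^n-3^n$. Hence
$\lambda=6$, $d=9$, and $d_{n+1}=9d_n-18d_{n-1}$ for $n\geq1$. By Subsection
\ref{sub_poly}, $f$ is QAS with $m=1$ and $H=z_0^{18}$. Its characteristic
polynomial is $t^2-9t+18=(t-6)(t-3)$.

The point $p:=(0,0,8,4)$ belongs to the open set
\[
U:=\big\{|z_1|<1,\quad |z_2|<1,\quad 1<|z_4|<|z_3|<|z_4|^2\big\}\subset\C^4 .
\]
On $U$ the first two components of $f^n$ are bounded and the third tends to
infinity. The ratio of the fourth to the third has modulus $|z_4/z_3|^{6^n}$ for
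even $n$, and at most $|z_4|^{-6^{n-1}}$ for odd $n$. Thus the whole sequence
$(f^n)$ converges to the constant $[0:0:0:1:0]$, locally uniformly on $U$. In
particular, $U$ lies in the Fatou set.

Since the third component dominates and $d_n\sim2\cdot6^n$, for $z\in U$ we have
\[
u_{2n}(1,z)\longrightarrow\tfrac12\log|z_3|,\qquad
u_{2n+1}(1,z)\longrightarrow\tfrac34\log|z_4|.
\]
By homogeneity $v$ is then continuous on $\pi^{-1}(U)$, and so
\[
u(1,z)=\tfrac14\log\max\big(|z_3|^2,|z_4|^3\big),\qquad z\in U.
\]
At $p$ we have $|z_3|^2=|z_4|^3$. On any small ball centered at $p$, the
function $u(1,z)-\frac12\log|z_3|$ therefore vanishes on a non empty open set
without vanishing identically. So it is not pluriharmonic on this ball, and $p$
belongs to the support of $T$. \qed

\medskip

Adding coordinates on which $f$ acts as the identity gives a counterexample in
every dimension $k\geq4$. We do not know whether $T$ is always supported in the
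Julia set when $k\leq3$, or when $f$ belongs to the smaller class of maps
studied in \cite{ng1}.

\end{document}
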